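\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\as}{\alpha_{\mathrm S}}
\newcommand{\sw}{s_{\mathrm w}}
\newcommand{\cw}{c_{\mathrm w}}
\newcommand{\kT}{k_{\mathrm T}}
\newcommand{\mT}{m_{\mathrm T}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ub}{\bar u}
\newcommand{\ep}{\epsilon}

\title{Electroweak corrections to $W+$\,multijet amplitudes\\
beyond NLO and beyond the hard-$W$ regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive analytic virtual electroweak corrections to the production of an
on-shell $W$ boson with any number of energetic jets. For a $W$ boson that is
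soft compared with the jets, we compute the emission current at one loop and at
the mixed two-loop order $\alpha\as$, including non-logarithmic terms and the
exact dependence on the gauge-boson masses. This reduces $W+n$-jet amplitudes to
$n$-jet amplitudes. We then obtain the three leading towers of Sudakov
logarithms to all orders, and in particular the two-loop terms $\alpha^2L^4$,
$\alpha^2L^3$ and $\alpha^2L^2$. They are given for hard, soft and final-state
collinear $W$ bosons, and in two-quark channels also for initial-state collinear
ones. Existing two-loop predictions for $W+$\,multijet production contain two
towers and require a hard $W$ boson. In the soft regime, the standard Sudakov
formula misses a leading logarithm already at one loop.
\end{abstract}

\section{Introduction}

Events with a $W$ boson and several jets are a background to many searches at
the LHC. At a scale $Q$ in the TeV range, their electroweak (EW) corrections are
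enhanced by powers of $L=\ln(Q^2/M_W^2)$. Kallweit, Lindert, Maierh\"ofer,
Pozzorini and Sch\"onherr~\cite{KLMPS} computed the next-to-leading order (NLO)
EW corrections for up to three jets and found effects of 20--40\%. They
distinguished a hard-$W$ regime, where the boson recoils against the jets, from
a soft-$W$ regime, where the jets recoil against each other. The second one
dominates at large jet transverse momentum and at large total transverse energy.
They also identified the unknown mixed QCD--EW corrections as a sizeable
uncertainty.

NLO EW predictions have since been extended to off-shell bosons and multijet
merging~\cite{KLMPS2}, and general tools are public~\cite{MG5,OL2}. The one-loop
logarithms of Denner and Pozzorini~\cite{DP} are automated as
well~\cite{PZ,LM1}. Beyond one loop, $W+1$\,jet production is known at two-loop
next-to-leading logarithmic (NLL) accuracy~\cite{KKPS} and in resummed
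form~\cite{BG}. For more jets the best result is that of Lindert and
Mai~\cite{LM2}, who automated the NLL terms $\alpha^2L^4$ and $\alpha^2L^3$.
The mixed two-loop logarithms were recently worked out and applied to $ZZ$
production by Buonocore et al.~\cite{ZZ}. The NNLL terms $\alpha^2L^2$ are known
for four-fermion processes and $W$ pairs~\cite{KMPS,JKPS,KMPU}, and Chiu,
Fuhrer, Kelley and Manohar gave a general resummation
formalism~\cite{CFKM1,CFKM2}.

These logarithmic results assume that all invariants are of the same order. They
therefore do not apply to the soft-$W$ regime. The closest earlier result for
that regime is the double-logarithmic treatment of soft gauge-boson emission by
Fadin, Lipatov, Martin and Melles~\cite{FLMM}. The one-loop soft current is
known for a massless boson emitted from massless~\cite{BDKS,CG} or
massive~\cite{BCM} partons. To our knowledge it has not been computed for a
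massive boson.

We obtain three results, each for any number of jets.
\begin{enumerate}
\item The one-loop soft-$W$ current in the Standard Model,
eqs.~\eqref{J1} and~\eqref{f}.
\item The soft-$W$ current at relative order $\alpha\as$, eq.~\eqref{J11}.
\item The two-loop EW amplitude at NNLL accuracy and its all-order extension,
eqs.~\eqref{master} and~\eqref{F2}, for hard, soft and collinear $W$ bosons. For
two-quark channels it reduces to the single formula~\eqref{delta2}.
\end{enumerate}
For a hard $W$ boson the third result is an application of~\cite{CFKM1,CFKM2},
and adds one logarithmic order to~\cite{LM2}. In the other regimes it adds two
orders to the double-logarithmic accuracy of~\cite{FLMM}. All results concern
virtual amplitudes at leading power. We do not compute hadronic cross sections.

Section~\ref{se:general} fixes the kinematics and states the known results that
we use. The soft current is derived in Section~\ref{se:current}. The corrections
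to $W+n$\,jets follow in Section~\ref{se:Wjets}, and Section~\ref{se:concl}
summarises the results and their limits.

\section{General aspects of electroweak corrections at high energy}
\label{se:general}

\subsection{Power counting and kinematic regimes}
\label{se:regimes}

We consider $n+2$ massless QCD partons with momenta $p_i$, all counted as
outgoing, and a $W^+$ boson with momentum $q$ and polarisation $\varepsilon$.
External quarks belong to the first two generations, and the CKM matrix is
diagonal. Orders in the couplings are quoted relative to the Born amplitude of
$\ord(g_{\mathrm S}^ne)$. We write $M=M_W$ and count $M_Z$, $M_H$ and $m_t$ as
$\ord(M)$. The invariants formed by the QCD partons are of order $Q^2\gg M^2$.
With $s_{ij}=2p_i\cdot p_j+\ri0$ and $s_{iW}=2p_i\cdot q+\ri0$ we define
\begin{equation}
\kappa_{ij}=\frac{(-s_{iW})(-s_{jW})}{-s_{ij}},\qquad
\xi_i=\frac{p_i\cdot\varepsilon^*}{p_i\cdot q}.
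\end{equation}
The modulus $|\kappa_{ij}|\ge M^2$ is the squared transverse mass of the $W$
boson relative to the dipole $ij$. The phase of $\kappa_{ij}$ is $+\pi$ if both
partons are incoming and $-\pi$ otherwise.

We treat three regimes, each with an emission scale $\kT$.
\begin{itemize}
\item \emph{Hard:} all invariants are of order $Q^2$, and $\kT=Q$.
\item \emph{Soft:} the boson has an energy of order $\kT\ll Q$ and is emitted at
wide angle. The condition on the angle is not needed in Section~\ref{se:current}
or for two-quark channels.
\item \emph{Collinear:} the boson has an energy of order $Q$, and
$|s_{iW}|\sim\kT^2\ll Q^2$ for one left-handed quark or its antiparticle. If
there is more than one quark pair, this parton must be outgoing.
\end{itemize}
The last two regimes require $n\ge2$, and we allow both $\kT\sim M$ and
$\kT\gg M$. Powers of small ratios of scales are neglected. In particular,
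longitudinal bosons contribute only for $\kT\sim M$. We set
$\ell=\ln(\kT^2/M^2)$ and count $\ell$ like $L$ in error estimates.

The covariant derivative is $\partial_\mu+\ri eI^aV^a_\mu$, with real mass
eigenfields $a\in\{1,2,Z,A\}$ and
\begin{equation}
I^{1,2}=\frac{T^{1,2}}{\sw},\qquad I^A=T^3+Y,\qquad
I^Z=\frac{T^3-\sw^2I^A}{\sw\cw},\qquad [I^a,I^b]=\ri F^{abc}I^c .
\end{equation}
The constants $F^{abc}$ are totally antisymmetric. Amplitudes are vectors in
flavour space, and $I_i^a$ acts on leg $i$. The emission of a $W^+$ boson
involves $\tau=(I^1-\ri I^2)/\sqrt2$, which satisfies
\begin{equation}\label{tau}
[I^V,\tau]=-I_W^V\,\tau,\qquad I_W^A=1,\qquad I_W^Z=\cw/\sw .
\end{equation}
For a $W^-$ boson one replaces $\tau$ by $\tau^\dagger$ and $I_W^V$ by $-I_W^V$.

\subsection{Factorisation}
\label{se:fact}

Our starting point is the leading-power factorisation of~\cite{CFKM1}, which we
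do not rederive. After the modes of virtuality $Q^2$ are integrated out, the
process is described by gauge-invariant operators with one collinear field and
one soft Wilson line for each energetic particle. Their coefficients $H$ are
amplitudes of the unbroken theory and obey
\begin{equation}\label{cons}
\sum_iI_i^a\,H=0 .
\end{equation}
The soft and collinear sectors do not interact, and each has the Lagrangian of
the broken Standard Model. As this is a statement about operators, we may place
a $W$ boson in the external state of any sector. Without the boson, and with the
boson in the soft sector, one has
\begin{equation}\label{fact}
\M_n=D\,\cS\,H_n,\qquad \M_{n+W}=D\,\cS_W\,H_n .
\end{equation}
Here $\cS$ and $\cS_W$ are the matrix elements of the Wilson lines with the
vacuum and with one $W$ boson in the final state. The product $D=\prod_iD_i$ of
collinear factors is diagonal in flavour.

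With $L_b=\ln(M_b^2/\mu^2)$ and $L_{kl}=\ln(-s_{kl}/\mu^2)$, the
$\overline{\rm MS}$-renormalised one-loop term of $D\cS$ is~\cite{CFKM1,CFKM2}
\begin{equation}\label{match}
\frac{\alpha}{4\pi}\sum_b\Big[\sum_iI_i^bI_i^b\,c(L_b)
-2L_b\sum_{i<j}I_i^bI_j^bL_{ij}\Big],\qquad
c(x)=-\frac{x^2}{2}-\frac{3x}{2}+\frac94-\frac{5\pi^2}{12}.
\end{equation}
An energetic transverse $W$ boson enters the dipole sum like any other leg and
adds a term that is independent of the kinematics.

For $\kT\gg M$ we also use the factorisation of massless amplitudes in soft and
timelike collinear limits, $H_{n+W}=\bE(\mu)H_n$, which holds to all
orders~\cite{FS}. The emission operator $\bE(\mu)$ has no large logarithms at
$\mu=\kT$. In spacelike collinear limits it can depend on the charges of the
other legs~\cite{CFR}. This does not happen if only one other leg is charged,
which is the reason for the restriction made in Section~\ref{se:regimes}.

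\subsection{Anomalous dimensions}

Let $t=\ln(\mu^2/M^2)$, and let $a_1=\alpha/(4\pi\cw^2)$ and
$a_2=\alpha/(4\pi\sw^2)$ be the $\overline{\rm MS}$ couplings of $U(1)_Y$ and
$SU(2)$, with $\rd a_G/\rd t=-b_Ga_G^2+\dots$. The renormalised coefficients
satisfy $\rd H/\rd t=\frac12\Gamma H$. Through two loops the EW part of $\Gamma$
is~\cite{ADS,BN,CFKM1}
\begin{equation}\label{Gamma}
\Gamma=-4\sum_{G=1,2}a_G(1+K_Ga_G)\sum_{k<l}T^G_k\cdot T^G_l\,L_{kl}
+\sum_k\gamma_k ,
\end{equation}
where $T^G$ denotes hypercharge or weak isospin. At one loop
$\gamma_q=-3\sum_Ga_G(T_q^G)^2$ and $\gamma_W=-b_2a_2$. The cusp coefficient is
$K=(\frac{67}9-\frac{\pi^2}3)C_A-\frac{10}9\sum T_f-\frac89\sum T_s$, with sums
over the Dynkin indices of Weyl fermions and complex scalars. Thus
\begin{equation}\label{bK}
b_1=-\frac{41}6,\qquad b_2=\frac{19}6,\qquad
K_1=-\frac{104}9,\qquad K_2=\frac{70}9-\frac{2\pi^2}3 .
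\end{equation}
At order $\alpha\as$ there is no dipole term, and the quark anomalous dimension
is~\cite{FKPS,CFKM1,ZZ}
\begin{equation}\label{gmix}
\gamma_q^{\rm mix}=-\frac{\alpha\as}{16\pi^2}\,C_F\,\hat\gamma\sum_bI^bI^b,
\qquad\hat\gamma=3-4\pi^2+48\zeta_3 .
\end{equation}

\section{The soft-$W$ current}
\label{se:current}

In this section we use the 't~Hooft--Feynman gauge in $4-2\ep$ dimensions. Since
at most one virtual photon occurs, we regulate it with a small mass
$M_A=\lambda$. Eq.~\eqref{fact} gives
\begin{equation}\label{Jdef}
\M_{n+W}=J\,\M_n,\qquad J=D\,\cS_W\,\cS^{-1}D^{-1},\qquad
J^{(0)}=e\sum_i\xi_i\,\tau_i .
\end{equation}
In an unbroken theory $D$ would cancel in $J$. Here it does not, because the
emission changes the couplings of a quark to the photon and the $Z$ boson, which
have different masses.

\subsection{One-loop result}

We will show that $\M^{(1)}_{n+W}=J^{(0)}\M_n^{(1)}+J^{(1)}\M_n^{(0)}$ with
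\begin{equation}\label{J1}
J^{(1)}=\delta_WJ^{(0)}+\frac{e\alpha}{4\pi}\sum_{V=A,Z}I_W^V\sum_{i\ne j}\xi_i
\Big[\tau_iI_j^V\,f_{ij}(M,M_V)-I_i^V\tau_j\,f_{ij}(M_V,M)\Big].
\end{equation}
The sum runs over ordered pairs of quark legs. The constant
$\delta_W=\delta Z_e-\delta\sw/\sw+\frac12\delta Z_W$ combines the coupling
counterterm with the on-shell field renormalisation of the $W$
boson~\cite{Denner}. The dipole function is
\begin{align}\label{f}
f_{ij}(M_b,M_c)={}&\mathcal B_{ij}
-2\int_0^1\frac{\rd u}{u}\ln\frac{\chi}{M_b^2}-2B_0
+\ln\frac{M_b^2}{M_c^2}\left[\frac32-2\ln\frac{-s_{iW}}{M_bM_c}\right],
\end{align}
where $\ub=1-u$, $\chi=\ub M_b^2+uM_c^2-u\ub M^2$ and
\begin{equation}\label{box}
\mathcal B_{ij}=2\int_0^1\rd u\,\frac{u\,\kappa_{ij}}{u\ub\kappa_{ij}-\chi}
\ln\frac{u\ub\kappa_{ij}}{\chi},\qquad
B_0=\frac1\ep-\int_0^1\rd u\,\ln\frac{\chi}{\mu^2}.
\end{equation}
One of $M_b$ and $M_c$ equals $M$, so $\chi>0$. For physical momenta
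$\kappa_{ij}<0$, and the denominator in~\eqref{box} has no zero. The result
holds for all three polarisations and for any ratio of the $W$ energy to its
mass.

\subsection{Derivation}

Expanding~\eqref{Jdef} gives
$J^{(1)}=\cS_W^{(1)}-J^{(0)}\cS^{(1)}+[D^{(1)},J^{(0)}]$. This operator acts on a
Born amplitude, so~\eqref{cons} can be used for the rightmost generator. For an
emitted real field $a\in\{1,2\}$ we bring each contribution, apart from
$\delta_W$, into the form
\begin{equation}\label{form}
-\frac{e\alpha}{4\pi}\sum_{b,c}\sum_{i\neq j}\ri F^{abc}\,I_i^bI_j^c\,
\xi_i\,f_{ij}(M_b,M_c).
\end{equation}
The classification of the soft diagrams follows~\cite{CG}.

Rapidity divergences are treated with the $\Delta$ regulator of~\cite{CFHKM}.
A vertex on line $i$ and the adjacent inner propagator give
$eI_i^a\,2p_i^\mu/(2p_i\cdot k-\Delta_i)$, where $k$ is the soft momentum carried
by that propagator. The outermost generator stands on the left. We set
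$\delta_i=\Delta_i/(-s_{iW})$ and take $\Delta_i\to0$. Loop integrals are
normalised by
$\int_k(k^2-m^2)^{-2}=\Gamma_\ep\,m^{-2\ep}$, with
$\Gamma_\ep=\Gamma(\ep)(\mu^2\mathrm e^{\gamma_E})^\ep$. The basic integral is
\begin{equation}\label{E}
E(w,m^2)=\int_k\frac{s_{ij}}
{(2p_i\cdot k-\Delta)(-2p_j\cdot k-\Delta')(k^2-m^2)}
=\Gamma_\ep\int_0^\infty\rd v\,\frac{(m^2+v)^{-\ep}}{v+w},
\end{equation}
where $w=\Delta\Delta'/(-s_{ij})$. To obtain it, attach parameters $x,y\ge0$ to
the linear denominators. The loop integration gives
$-s_{ij}\,\ep\Gamma_\ep(m^2+x\Delta+y\Delta'-xys_{ij})^{-1-\ep}$. One then
integrates over $y$ and sets $v=x\Delta$. From~\eqref{E},
\begin{equation}\label{Elim}
E\xrightarrow{\,w\to0\,}\Gamma_\ep m^{-2\ep}
\Big[\ln\frac{m^2}{w}-\psi(\ep)-\gamma_E\Big],\qquad
\frac{\partial E}{\partial m^2}\Big|_{\ep=0}=-\frac{\ln(w/m^2)}{w-m^2}.
\end{equation}
The exchange of a boson $c$ between lines $i$ and $j$ contributes
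$\frac{\alpha}{2\pi}I_i^cI_j^cE(w_{ij},M_c^2)$ to $\cS^{(1)}$, with
$w_{ij}=\Delta_i\Delta_j/(-s_{ij})$.

Higgs and Goldstone bosons do not couple to the Wilson lines, and a propagator
with both ends on one line vanishes because $p_i^2=0$. Five contributions
remain.

\paragraph{(a) Exchange between two lines.}
If the $W$ boson is emitted from a third line, the diagram cancels against
$J^{(0)}\cS^{(1)}$. Otherwise let it be emitted from line $i$, and let boson $c$
carry momentum $k$ from $j$ to $i$. With $x=2p_i\cdot q$ and $y=-2p_i\cdot k$,
the two orderings on line $i$ give
\begin{equation}
\frac{I^aI^c}{x(x+y)}+\frac{I^cI^a}{y(x+y)}
=\frac{I^aI^c}{xy}+\frac{\ri F^{abc}I^b}{x}\Big(\frac1y-\frac1{x+y}\Big).
\end{equation}
The first term cancels against $J^{(0)}\cS^{(1)}$. The last denominator is that
of~\eqref{E} with $\Delta_i$ replaced by $-s_{iW}$. Hence
\begin{equation}\label{fa}
f^{(a)}=-2\big[E(w_{ij},M_c^2)-E(w_{ij}/\delta_i,M_c^2)\big]
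=2\Gamma_\ep M_c^{-2\ep}\ln\delta_i .
\end{equation}

\paragraph{(b) Triple vertex attached to two lines.}
Bosons $b$ and $c$ leave lines $i$ and $j$ with momenta $k_1$ and $k_2=q-k_1$.
For each pair $i<j$ the diagram is
\begin{equation}\label{triple}
\frac{e\alpha}{4\pi}\,\ri F^{abc}I_i^bI_j^c\int_{k_1}
\frac{N}{(p_i\cdot k_1)(p_j\cdot k_2)(k_1^2-M_b^2)(k_2^2-M_c^2)},
\end{equation}
with the regulators understood and
\begin{equation}
N=2(p_i\cdot p_j)\,\varepsilon^*\!\cdot k_1
+(p_j\cdot\varepsilon^*)\,p_i\cdot(2q-k_1)
-(p_i\cdot\varepsilon^*)\,p_j\cdot(2q-k_2).
\end{equation}
We combine the quadratic denominators with a Feynman parameter $u$ and put
$k_1=l+uq$, which gives $(l^2-\chi)^2$. The only vectors now contracted with $l$
in the denominators are $p_i$ and $p_j$. Under the integral we may therefore
replace $(p_i\cdot p_j)\,\varepsilon^*\!\cdot l$ by
$(p_i\cdot\varepsilon^*)\,p_j\cdot l+(p_j\cdot\varepsilon^*)\,p_i\cdot l$. With
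$\varepsilon^*\!\cdot q=0$ this yields
\begin{equation}
N\to-(p_i\cdot\varepsilon^*)\,(2u\,p_j\cdot q+p_j\cdot k_2)
+(p_j\cdot\varepsilon^*)\,(2\ub\,p_i\cdot q+p_i\cdot k_1).
\end{equation}
Under $i\leftrightarrow j$, $b\leftrightarrow c$, $u\leftrightarrow\ub$ the
contribution of the second term turns into that of the first. We keep the first
and sum over ordered pairs. Its part with $p_j\cdot k_2$ leaves one linear
denominator, in which $p_i\cdot l$ can be dropped since $p_i^2=0$. Its other part
is the mass derivative of~\eqref{E} with $\Delta=-us_{iW}$ and
$\Delta'=-\ub s_{jW}$. Thus
\begin{equation}\label{fb}
f^{(b)}=-2\kappa_{ij}\int_0^1\rd u\,u\,
\frac{\partial E}{\partial m^2}(u\ub\kappa_{ij},\chi)
+\Gamma_\ep\int_0^1\rd u\,\frac{\chi^{-\ep}}{u+\delta_i}.
\end{equation}
The first integral converges without regulators, and by~\eqref{Elim} it equals
$\mathcal B_{ij}$.

\paragraph{(c) Triple vertex attached to one line.}
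Let $b$ be the outer boson. In~\eqref{triple} the generators become
$I_i^bI_i^c$, the linear denominators become $(p_i\cdot k_1)(p_i\cdot q)$, and
$N=(p_i\cdot\varepsilon^*)\,p_i\cdot(q-2k_1)$. Replacing $I_i^c$ by
$-\sum_{j\ne i}I_j^c$ we find
\begin{equation}\label{fc}
f^{(c)}=\Gamma_\ep\int_0^1\rd u\,\chi^{-\ep}\Big[\frac1{u+\delta_i}-2\Big].
\end{equation}

\paragraph{(d) External leg.}
The self-energy of the $W$ boson and the coupling counterterm give
$\delta_WJ^{(0)}$. Mixing with the Goldstone boson is proportional to
$\varepsilon^*\!\cdot q$ and vanishes.

\paragraph{(e) Collinear factors.}
We write $D_i^{(1)}=\frac{\alpha}{4\pi}\sum_bI_i^bI_i^b\,d_b$. The collinear
vertex graph, its soft overlap and half the quark self-energy~\cite{CFHKM} give
\begin{align}
d_b&=-2\Gamma_\ep\int_0^\infty\frac{\rd x}{x}
\Big[\theta(1-x)(1-x)^{1-\ep}M_b^{-2\ep}-(M_b^2+x\Delta_i)^{-\ep}\Big]
-\frac{1-\ep}{2-\ep}\,\Gamma_\ep M_b^{-2\ep}\nonumber\\
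&=\frac2{\ep^2}+\frac1\ep\Big(\frac32-2\ln\frac{\Delta_i}{\mu^2}\Big)
-L_b^2+2L_b\ln\frac{\Delta_i}{\mu^2}-\frac32L_b+\frac94-\frac{\pi^2}2 .
\label{d}
\end{align}
Together with~\eqref{Elim} this reproduces~\eqref{match}. Since
$\sum_bd_b[I^bI^b,I^a]=-\sum_{b,c}\ri F^{abc}(d_b-d_c)I^bI^c$, charge
conservation leads to
\begin{equation}\label{fe}
f^{(e)}=d_c-d_b=\ln\frac{M_b^2}{M_c^2}
\Big[\frac32-2\ln\frac{\Delta_i}{M_bM_c}\Big].
\end{equation}

\paragraph{Sum.}
For $\delta_i\to0$,
\begin{equation}
\Gamma_\ep\int_0^1\rd u\,\frac{\chi^{-\ep}}{u+\delta_i}
=-\Gamma_\ep M_b^{-2\ep}\ln\delta_i
-\int_0^1\frac{\rd u}u\ln\frac\chi{M_b^2}+\ord(\ep).
\end{equation}
The regulator dependence of \eqref{fa}, \eqref{fb} and \eqref{fc} therefore adds
up to $2\ln(M_b^2/M_c^2)\ln\delta_i$. It replaces $\Delta_i$ in~\eqref{fe} by
$-s_{iW}$, and the sum is~\eqref{f}. Finally, $F^{abc}$ is non-zero only if one
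of $b,c$ is a neutral boson $V$ and the other is charged. By~\eqref{tau},
$\ri F^{abc}I_i^bI_j^c$ becomes $-I_W^V\tau_iI_j^V$ for $c=V$ and
$I_W^VI_i^V\tau_j$ for $b=V$. This turns~\eqref{form} into~\eqref{J1}.

\subsection{Analytic checks}
\label{se:checks}

Besides the cancellation of $\Delta_i$, the result passes four checks.

\paragraph{Ultraviolet poles.}
A constant $X_V$ common to $f_{ij}(M,M_V)$ and $f_{ij}(M_V,M)$ contributes
$-\frac{\alpha}{4\pi}\sum_V(I_W^V)^2X_V\,J^{(0)}$ to~\eqref{J1}. Since
$\sum_V(I_W^V)^2=1/\sw^2$, the pole of $-2B_0$ gives $2a_2J^{(0)}/\ep$. This
cancels the known pole $-2a_2/\ep$ of $\delta_W$.

\paragraph{Massless bosons.}
If all masses vanish at $\ep\ne0$, only the first term of~\eqref{fb} has a
scale. It gives
\begin{equation}\label{CGf}
f_{ij}=\frac2{\ep^2}\,
\frac{\Gamma^3(1-\ep)\Gamma^2(1+\ep)}{\Gamma(1-2\ep)}
\Big(\frac{\mu^2\mathrm e^{\gamma_E}}{\kappa_{ij}}\Big)^\ep ,
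\end{equation}
and \eqref{form} becomes the current of Catani and Grazzini~\cite{CG}.

\paragraph{Large transverse mass.}
For $|\kappa_{ij}|\gg M^2$ the box is singular at $u=1$, and
\begin{equation}
\mathcal B_{ij}\to\ln^2\frac{\kappa_{ij}}{M_c^2}+\frac{\pi^2}3
-2\int_0^1\frac{\rd u}{\ub}\ln\frac{\chi}{M_c^2}.
\end{equation}
The dipole function can then be arranged as
\begin{align}
f_{ij}\to{}&\Big[\ln^2\frac{\kappa_{ij}}{\mu^2}+\frac{\pi^2}6\Big]
+\Big[c(L_c)-c(L_b)-2L_bL_{iW}-2L_c(L_{jW}-L_{ij})\Big]\nonumber\\
&+\Big[\frac{L_b^2+L_c^2}2+\frac{\pi^2}6-2B_0
-2\int_0^1\rd u\Big(\frac1u\ln\frac\chi{M_b^2}
+\frac1\ub\ln\frac\chi{M_c^2}\Big)\Big].
\end{align}
The first bracket is the finite part of~\eqref{CGf}. The second is the
difference between applying~\eqref{match} after and before the emission. The
third must then be the matching constant of an energetic $W$ boson. For equal
masses its finite part multiplies $J^{(0)}$ by
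\begin{equation}
2a_2\Big[-\frac12L_b^2-L_b+2-\frac{7\pi^2}{36}-\frac\pi{\sqrt3}\Big].
\end{equation}
This agrees with the gauge-boson entry in Table~I of~\cite{CFKM2}, where
$f_S(1,1)=1+2\pi^2/9-\pi/\sqrt3$. The comparison tests the non-logarithmic
terms.

\paragraph{Photon mass.}
The QED singularities of an amplitude at $\mu=M$ are given by the operator
\begin{equation}\label{Lambda}
\Lambda=\frac\alpha{4\pi}\Big[\sum_i(I_i^A)^2c(L_A)
-2L_A\sum_{k<l}I_k^AI_l^AL_{kl}-n_WL_A\Big],\qquad L_A=\ln\frac{\lambda^2}{M^2}.
\end{equation}
Here $n_W\in\{0,1\}$ counts the $W$ bosons, which are included in the sum over
$k<l$. This is the matching of~\cite{CFKM2} for massless quarks and a heavy
particle, applied to a boson of mass $\lambda$. For $M_c=\lambda\to0$ one has
$\mathcal B_{ij}\simeq\ln^2(\kappa_{ij}/\lambda^2)-\frac12L_A^2$, and for
$M_b=\lambda\to0$ the second term of~\eqref{f} is $\simeq-\frac12L_A^2$. The
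symbol $\simeq$ means equality up to terms independent of $\lambda$. For any
$\kappa_{ij}$ it follows that
\begin{equation}
f_{ij}(M,\lambda)\simeq c(L_A)-2L_A(L_{jW}-L_{ij}),\qquad
f_{ij}(\lambda,M)\simeq-c(L_A)-2L_AL_{iW}.
\end{equation}
With $\delta_W\simeq-\frac\alpha{4\pi}L_A$ this gives
$J^{(1)}\simeq\Lambda_{n+W}J^{(0)}-J^{(0)}\Lambda_n$, as required.

\subsection{Mixed QCD--EW corrections at two loops}

We now label terms of relative order $\as^r\alpha^s$ by $(r,s)$. The QCD
infrared poles are removed by the usual multiplicative factor. It acts on colour
only and is the same with and without the $W$ boson.

Colour and EW generators commute, so each Wilson line is the product of a QCD
line and an EW line. The two sets of lines can communicate only through closed
quark loops. A loop with the $W$ boson and only gluons attached vanishes by
charge conservation. A loop with a single gluon attached has a vanishing colour
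trace. A loop joined to the Wilson lines by two gluons first enters at order
$\as^2$. Through order $(1,1)$ the QCD lines therefore cancel in
$\cS_W\cS^{-1}$, and $J^{(1,0)}=0$. The only new soft contribution comes from a
gluon inside the quark loop of a self-energy. It gives the constant
$\delta_W^{(1,1)}$, which is fixed by the two-loop self-energies of~\cite{DG}.

It remains to find $[D^{(1,1)},J^{(0)}]$. The collinear factors of gluons commute
with $J^{(0)}$. For a quark, the pure QCD graphs are scaleless, and each mixed
graph contains one EW boson $b$ and the factor $C_FI^bI^b$. Since $\cS$ has no
mixed term and $D\cS$ does not depend on the rapidity regulator, neither does
$D_i^{(1,1)}$. Its only scale is $M_b$, so it is proportional to
$(\mu^2/M_b^2)^{2\ep}$. With a massive photon the full amplitude has only QCD
infrared poles. The poles of $D_i^{(1,1)}$ must hence cancel the mixed pole of
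the hard coefficient, which is $\gamma_q^{\rm mix}/(4\ep)$ for each quark.
By~\eqref{gmix},
\begin{equation}
D_i^{(1,1)}=\frac{\alpha\as}{16\pi^2}\,C_F\sum_bI_i^bI_i^b
\Big[\frac{\hat\gamma}{4\ep}-\frac{\hat\gamma}2L_b+\text{const}\Big],
\end{equation}
with the same constant for all $b$. On a doublet, both $(I^1)^2+(I^2)^2$ and
$(I^A)^2+(I^Z)^2$ are multiples of the identity. The pole and the constant thus
drop out of the commutator, and we obtain
\begin{equation}\label{J11}
J^{(1,1)}=\delta_W^{(1,1)}J^{(0)}+\frac{e\,\alpha\as}{16\pi^2}\,C_F
\Big(\frac32-2\pi^2+24\zeta_3\Big)\ln\frac{M_Z^2}{\lambda^2}\,
\sum_i\xi_i\,\big[(I_i^A)^2,\tau_i\big].
\end{equation}
The mixed two-loop amplitude in the soft regime, including its non-logarithmic
terms, is
\begin{equation}\label{M11}
\M_{n+W}^{(1,1)}=J^{(0)}\M_n^{(1,1)}+J^{(1)}\M_n^{(1,0)}+J^{(1,1)}\M_n^{(0)} .
\end{equation}
Eq.~\eqref{J1} applies in the second term because $\M_n^{(1,0)}$
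obeys~\eqref{cons}.

\section{Electroweak corrections to $W+n$ jets}
\label{se:Wjets}

\subsection{NNLL corrections for general partonic channels}
\label{se:nnll}

We turn to corrections without additional powers of $\as$. Photon singularities
are now regulated dimensionally. Let $\F$ be the $W+n$-jet amplitude after their
multiplicative $\overline{\rm MS}$ subtraction at $\mu=M$. At one loop,
$\F^{(1)}=\M^{(1)}_{n+W}-\Lambda\M^{(0)}_{n+W}$. All expansions are in the
$\overline{\rm MS}$ couplings $a_G$ of the full Standard Model at $\mu=M$. This
choice matters for the coefficient of $\alpha^2L^2$.

Let $C_G=\sum_i(T_i^G)^2$, summed over the quark legs. We define $t$-independent
operators $\Omega$ by
\begin{align}
\sum_{k<l\ \text{without }W}T_k^G\cdot T_l^G\,L_{kl}
&=\Omega_n^G-\tfrac12C_G(L-t),\nonumber\\
\sum_{k<l\ \text{with }W}T_k^G\cdot T_l^G\,L_{kl}
&=\Omega_W^G-\tfrac12C_G(L-t)-\delta_{G2}\,(\ell-t).\label{Omega}
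\end{align}
In the collinear regime the first line refers to the process with the parent
quark. For four left-handed quark legs, $\Omega_n^2$ and $\Omega_W^2$ act on
isospin-singlet spaces of dimension two and three. We further set
\begin{align}
X={}&\ln\cZ-\sum_GC_G\int_0^L\rd t\,a_G\Big[(1+K_Ga_G)(L-t)-\frac32\Big]
-2\int_0^\ell\rd t\,a_2(1+K_2a_2)(\ell-t),\label{X}\\
Y_W={}&2\sum_G\Omega_W^G\int_0^\ell\rd t\,a_G,\qquad
Y_n=2\sum_G\Omega_n^G\int_\ell^L\rd t\,a_G,\\
\ln\cZ={}&-\frac\alpha{2\pi}\ln\frac{M_Z^2}{M^2}
\sum_{k<l\ \text{with }W}I_k^ZI_l^Z\,\ln\frac{|s_{kl}|}{M^2}.\label{Z}
\end{align}
The couplings under the integrals run at two loops. For given external flavours
$X$ is a number. In all regimes of Section~\ref{se:regimes} the result is
\begin{equation}\label{master}
\F=\mathrm e^{X}\Big[\mathrm e^{Y_W}\,\bE_0\,\mathrm e^{Y_n}\,\M_n^{(0)}+R
+\sum_{k\ge2}\ord(\alpha^kL^{k-1})\Big].
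\end{equation}
Here $\bE_0$ is $J^{(0)}$ in the soft regime and the tree-level splitting
amplitude in the collinear regime. In the hard regime $Y_n=0$, and
$\bE_0\M_n^{(0)}$ stands for $\F^{(0)}$. The term $R$ is of order $\alpha$, has no
large logarithms, and is fixed by $\F^{(1)}$. In the soft regime it follows
from~\eqref{J1} and the one-loop $n$-jet amplitude. The derivation
of~\eqref{master} has three steps.

\paragraph{Evolution.}
Suppose first that $\kT\gg M$. We evolve $H_n$ from $t=L$ to $t=\ell$, apply
$\bE(\kT)$, and evolve $H_{n+W}$ from $t=\ell$ to $t=0$. Neither $H_n(Q)$ nor
$\bE(\kT)$ contains large logarithms. In the hard regime we start directly from
$H_{n+W}(Q)$. Within each interval the operators~\eqref{Gamma} at different $t$
commute, since only $\Omega^2$ is a non-trivial matrix. Inserting~\eqref{Omega}
into $\exp(-\frac12\int\Gamma\,\rd t)$ gives $X-\ln\cZ$, $Y_n$ and $Y_W$. The
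term $\gamma_W$ gives $\exp(\frac12\int_0^\ell b_2a_2\,\rd t)$, which converts
the weak coupling in $\bE(\kT)$ to its value at $\mu=M$. The terms
$K_Ga_G^2\Omega^G$, the two-loop $\gamma_k$ and the higher orders of $\Gamma$
contribute $\ord(\alpha^kL^{k-1})$ with $k\ge2$ to the exponents. For
$\kT\sim M$ we put $\ell=0$. Only $H_n$ is evolved, and the emission is part of
the low-scale matrix element, as in~\eqref{fact}.

\paragraph{The operators $\Omega$ contain no large logarithms.}
Charge conservation gives $\sum_{k<l}T_k\cdot T_l=-\frac12\sum_kT_k^2$, and the
$W$ boson has $T_W^2=2$ and no hypercharge. This settles $\Omega_n^G$,
$\Omega_W^1$ and the hard regime. In the soft regime
$L_{iW}=\frac12(L+\ell)-t+\ord(1)$, and
\begin{equation}
\sum_iT_i\cdot T_W=-2,\qquad\sum_{i<j}T_i\cdot T_j=1-\tfrac12C_2 .
\end{equation}
The large terms add up to $-\frac12C_2(L-t)-(\ell-t)$, which is the term
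displayed in~\eqref{Omega}.

In the collinear regime $L_{iW}=\ell-t+\ord(1)$ for the emitter $i$, and all
other $L_{kl}$ equal $L-t+\ord(1)$. The large part of $\Omega_W^2$ is then
$(T_i\cdot T_W+1)(\ell-L)$. If $i$ is outgoing, $s_{ij}$ and $s_{jW}$ are
positive, $j$-independent multiples of the invariant of the parent quark. By
charge conservation the dipole sum then involves $T_i$ and $T_W$ only through
$T_i+T_W$ and $T_i\cdot T_W$, so it commutes with $(T_i+T_W)^2$. The splitting
amplitude produces the pair in a doublet, where $T_i\cdot T_W=-1$, and the large
part vanishes. With a single quark pair, $T_i\cdot T_W=-1$ holds identically.

\paragraph{The low-scale matrix element.}
We use the argument of~\cite{CGKM,CFKM1}, which is unchanged by a $W$ boson in
the soft or in a collinear sector. The soft factor depends on the energy $E_i$
of a collinear sector only through $\Delta_i/E_i$. The collinear factor depends
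on $\Delta_i$ and is invariant under boosts along its direction. Their product
is independent of $\Delta_i$. Rescaling $E_i$ therefore multiplies the product
by a pure power, whose exponent depends only on the flavour that enters the
sector. The large logarithms exponentiate and are linear in $L$ and $\ell$ at
each order.

By~\eqref{d}, the one-loop exponent at $\mu=M$, after the subtraction of the
photon, is $\frac\alpha{2\pi}(I_i^Z)^2\ln(M_Z^2/M^2)$. For $\kT\sim M$ this agrees
with~\eqref{Z} up to $\ord(\alpha L^0)$. Indeed, conservation of $I^Z$ reduces
the sum in~\eqref{Z} to $-\frac12L\sum(I^Z)^2$ over the collinear sectors. For
$\kT\gg M$, eq.~\eqref{Z} is read off directly from~\eqref{match}. In all cases
the matrix element equals $\cZ$ times the sum of its tree value, a bounded
one-loop term and terms $\ord(\alpha^kL^{k-1})$ with $k\geq2$.

The bounded one-loop terms of $H$, $\bE$ and the low-scale matrix element add up
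to $R$. Their products with each other, with $Y_n$ and $Y_W$, and with the
running of the couplings are $\ord(\alpha^kL^{k-1})$. This completes the
derivation of~\eqref{master}.

After multiplication by $\mathrm e^X$, the error in~\eqref{master} is
$\ord(\alpha^kL^{2k-3})$ at $k\ge2$ loops. The three leading towers are thus
determined to all orders. At two loops,
\begin{align}\label{F2}
\F^{(2)}={}&X^{(1)}\F^{(1)}+\Big[X^{(2)}-\tfrac12\big(X^{(1)}\big)^2
+Y_W^{(2)}+\tfrac12\big(Y_W^{(1)}\big)^2\Big]\F^{(0)}\nonumber\\
&+\Big[Y_W^{(1)}\bE_0Y_n^{(1)}
+\bE_0\Big(Y_n^{(2)}+\tfrac12\big(Y_n^{(1)}\big)^2\Big)\Big]\M_n^{(0)}
+\ord(\alpha^2L),
\end{align}
where $a_G(t)=a_G-b_Ga_G^2t+\dots$ gives
\begin{align}
X^{(1)}&=\ln\cZ-\tfrac12\sum_Ga_GC_G(L^2-3L)-a_2\ell^2,\nonumber\\
X^{(2)}&=\sum_Ga_G^2C_G\Big[b_G\Big(\frac{L^3}6-\frac{3L^2}4\Big)
-\frac{K_G}2L^2\Big]+a_2^2\Big[\frac{b_2}3\ell^3-K_2\ell^2\Big],\nonumber\\
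Y_W&=\sum_G\Omega_W^G\big[2a_G\ell-a_G^2b_G\ell^2+\dots\big],\nonumber\\
Y_n&=\sum_G\Omega_n^G\big[2a_G(L-\ell)-a_G^2b_G(L^2-\ell^2)+\dots\big].
\end{align}

As a check, consider the spacelike quark form factor in an $SU(2)$ Higgs model
with six fermion doublets. There $\ell=0$, $C_2=3/2$, $b_2=31/6$ and
$K_2=100/9-2\pi^2/3$, and the one-loop constant is $-(21/8+\pi^2/2)a_2$.
Eq.~\eqref{F2} gives
$a_2^2[\frac9{32}L^4-\frac{19}{48}L^3-(\frac{463}{48}-\frac{7\pi^2}8)L^2]$, in
agreement with~\cite{KMPS,JKPS}.

\subsection{Two-quark contributions}
\label{se:twoq}

Let legs 1 and 2 be a $d$ quark and a $\bar u$ antiquark, and let the other $n$
partons be gluons. This covers $u\bar d\to W^++n$ gluons and its crossings. We
write $\mT^2=|\kappa_{12}|$.

\paragraph{Soft regime through order $\alpha\as$.}
Let $\M_u$ and $\M_d$ be the $n$-jet amplitudes with a left-handed $u$ or $d$
line. They are equal in pure QCD. Through order $\alpha\as$ the amplitude has
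the form
\begin{equation}
\M_{n+W}=\frac{e}{\sqrt2\,\sw}
\big[\xi_1(1+\Phi_1)\M_u-\xi_2(1+\Phi_2)\M_d\big].
\end{equation}
By~\eqref{J1}, the one-loop terms are
\begin{align}
\Phi_1&=\delta_W+\frac\alpha{4\pi}\sum_VI_W^V
\big[I_d^Vf_{12}(M_V,M)-I_u^Vf_{12}(M,M_V)\big],\nonumber\\
\Phi_2&=\delta_W+\frac\alpha{4\pi}\sum_VI_W^V
\big[I_d^Vf_{21}(M,M_V)-I_u^Vf_{21}(M_V,M)\big].
\end{align}
The sum over the three polarisations gives
$\sum(\xi_1-\xi_2)^*\xi_1=-\sum(\xi_1-\xi_2)^*\xi_2=2/\mT^2$. Only
$\Phi_1+\Phi_2$ enters the squared amplitude, and the commutator term
of~\eqref{J11} cancels in this sum. We use $I_u^V-I_d^V=I_W^V$, and
$(I_u^V)^2-(I_d^V)^2=\frac13$ for the photon and $-\frac13$ for the $Z$ boson.
Summed over colours and polarisations, the result is
\begin{equation}\label{sq}
|\M_{n+W}|^2=\frac{e^2}{\sw^2\mT^2}\big(|\M_u|^2+|\M_d|^2\big)(1+\Phi),
\end{equation}
with
\begin{align}
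\Phi={}&2\,\mathrm{Re}\big(\delta_W+\delta_W^{(1,1)}\big)
+\frac\alpha{4\pi}\Big[\frac23\ln\frac{M_Z^2}{\lambda^2}
\ln\Big|\frac{s_{1W}}{s_{2W}}\Big|-\sum_V(I_W^V)^2h_V\Big],\\
h_V={}&2\int_0^1\rd u\Big[\frac{\mT^2}{u\ub\mT^2+\chi}\ln\frac{u\ub\mT^2}{\chi}
-\frac1u\ln\frac\chi{M^2}-\frac1\ub\ln\frac\chi{M_V^2}\Big]-4B_0,
\end{align}
and $\chi=\ub^2M^2+uM_V^2$. Eq.~\eqref{sq} contains all leading-power terms of
relative order $\as$, $\alpha$ and $\alpha\as$. The factor $\Phi$ depends on
neither the number of gluons nor their momenta, and QCD corrections change it
only by a constant.

\paragraph{Two-loop correction in all three regimes.}
Here $C_1=1/18$ and $C_2=3/2$, and the isospin operators are numbers:
$T_1\cdot T_2=\frac14$ and $T_{1,2}\cdot T_W=-1$. The second dipole sum
in~\eqref{Omega} equals $-\frac12C_GL_{12}-\delta_{G2}\ln(\kappa_{12}/\mu^2)$.
We choose
\begin{equation}
Q^2=|(p_1+p_2+q)^2|,\qquad\kT=\mT,\qquad z=|s_{12}|/Q^2,
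\end{equation}
or $Q^2=|s_{12}|$ if $n=1$. In the soft and collinear regimes this gives
$\mathrm{Re}\,\Omega_n^G=0$ and $\mathrm{Re}\,\Omega_W^G=-\frac12C_G\ln z$. With a
single dipole, a boost along its axis takes any soft boson to wide angle, so no
condition on the angle is needed. In the hard regime $\ell-L$ is bounded, and
using this $\ell$ instead of $L$ changes only $R$ and the error term.

Write the summed squared amplitude as
$|\F|^2=|\F^{(0)}|^2(1+\delta^{(1)}+\delta^{(2)}+\dots)$. The exponentials
in~\eqref{master} are now numbers and their phases drop out. Taking the
logarithm of $|\F|^2$ we find
\begin{align}
\delta^{(1)}={}&-\sum_Ga_GC_G\big(L^2-3L+2\ell\ln z\big)-2a_2\ell^2+2\ln\cZ
+\ord(\alpha L^0),\label{delta1}\\
\delta^{(2)}={}&\frac12\big(\delta^{(1)}\big)^2
+\sum_Ga_G^2C_G\Big[b_G\Big(\frac{L^3}3-\frac{3L^2}2+\ell^2\ln z\Big)
-K_GL^2\Big]\nonumber\\
&+2a_2^2\Big[\frac{b_2}3\ell^3-K_2\ell^2\Big]+\ord(\alpha^2L).\label{delta2}
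\end{align}
In~\eqref{delta2}, $\delta^{(1)}$ is the complete one-loop correction, including
its non-logarithmic part. An NLO calculation such as that of~\cite{KLMPS} thus
determines the NNLL two-loop virtual correction point by point in phase space.
For $n=1$ the terms $L^4$ and $L^3$ reproduce~\cite{KKPS} at $M_Z=M_W$.

\subsection{Comparison with the standard Sudakov approximation}

The one-loop algorithm of~\cite{DP}, in the version that retains squared angular
logarithms~\cite{PZ,LM1}, assigns a term $\ln^2(|s_{kl}|/M^2)$ to each pair of
legs. In the soft regime of the two-quark channel, where $z=1$, this amounts to
replacing $\ell^2$ in~\eqref{delta1} by
\begin{equation}
\ln^2\frac{|s_{1W}|}{M^2}+\ln^2\frac{|s_{2W}|}{M^2}-\ln^2\frac{|s_{12}|}{M^2}.
\end{equation}
The correct double logarithms differ from this prescription by
\begin{equation}\label{miss}
-4a_2\ln\Big|\frac{s_{1W}}{s_{12}}\Big|\,\ln\Big|\frac{s_{2W}}{s_{12}}\Big| .
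\end{equation}
In the hard regime, for which the algorithm was derived, this expression is
bounded. For a central boson with $\mT=M$ one has $|s_{iW}|=QM$, and it becomes
$-a_2L^2$. A leading logarithm is then missed, although every two-particle
invariant is much larger than $M^2$. For $Q=4$\,TeV, with $L\approx7.8$ and
$a_2\approx2.7\times10^{-3}$, the term~\eqref{miss} is about $-16\%$ of the
squared Born amplitude. The exponentiation of the one-loop formula carries this
error into the $\alpha^2L^4$ term, whereas~\eqref{delta2} is free of it.

\section{Summary and conclusions}
\label{se:concl}

We have extended the virtual EW corrections to $W+$\,multijet production beyond
NLO, for any number of jets, and into the soft-$W$ regime that dominates at
large jet transverse momentum.

The soft-$W$ current is given at one loop by~\eqref{J1} and at order $\alpha\as$
by~\eqref{J11}. It relates the $W+n$-jet amplitude to $n$-jet amplitudes with
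exact dependence on the boson masses. Unlike the gluon current, it contains a
logarithm of the energy of the emitting quark, which arises from the different
masses of the photon and the weak bosons. Eq.~\eqref{master} determines the
three leading towers of EW logarithms to all orders. At two loops it adds the
$\alpha^2L^2$ term to the known hard-$W$ result and supplies all three terms for
soft and collinear bosons.

The derivations rest on the leading-power factorisation stated in
Section~\ref{se:fact} and on published anomalous dimensions. We have not treated
external bottom quarks or hierarchies among the jets. We have also left out
energetic $W$ bosons that are collinear to a gluon or a right-handed quark,
where the Born amplitude is not enhanced, or to an incoming quark in channels
with several quark pairs. The terms $\alpha^2L$ remain undetermined, and
eq.~\eqref{M11} requires the mixed $n$-jet amplitude as input. Hadronic
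predictions will need real photon and gluon emission, together with a matching
to the exact NLO result that restores the power corrections.

\end{document}
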